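\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\GH}{d_{GH}}
\newcommand{\Cl}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\dq}{/\!\!/}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}


\title[Metrics on doubles and Gromov--Hausdorff clouds]{Metrics on doubles and the homotopy type of Gromov--Hausdorff clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cloud of a metric space $X$ is the moduli space of all metric spaces at finite Gromov--Hausdorff distance from $X$. Gromov asserted that every cloud is contractible. We study clouds by means of the group $U(X)$ of invertible elements in the inverse semigroup $M(X)$ of metrics on the double of $X$. Our main result computes the homotopy type of the cloud from $U(X)$ and its natural length function, for a class of spaces that includes non-elementary hyperbolic groups and symmetric spaces of non-compact type. It implies that every connected countable CW complex is homotopy equivalent to a cloud, so Gromov's assertion is false. It already fails for a subtree of the trivalent tree. We also prove that it is true in Gromov's own example $\mathbb R^n$, and for every Banach space.
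\end{abstract}

\maketitle

\section*{Introduction}

The Gromov--Hausdorff distance $\GH$ splits the class of all metric spaces into pieces, called clouds, inside which it is finite. In \cite[$3.11\frac12_+$]{Gromov}, Gromov states without proof that these moduli spaces are complete and contractible, and names the cloud of $\mathbb R^n$ as an example. Completeness was proved by Bogatyy and Tuzhilin \cite{BT}, see also \cite{BBRT}. The cloud of bounded spaces is contracted by rescaling, but this argument does not extend. Rescaling may move a space to another cloud \cite{BT}, and it is discontinuous in the cloud of $\mathbb R^n$, as Mikhailov showed for the path $\lambda\mapsto\lambda\mathbb Z^n$ \cite{Mikhailov}. We know of no earlier determination of the homotopy type of a cloud of unbounded spaces.

Manuilov \cite{M} discovered that the quasi-isometry classes of metrics on two copies of $X$ form an inverse semigroup $M(X)$. He also showed that $M(X)$ depends only on the cloud of $X$, and that the group $U(X)$ of its invertible elements consists of the classes of almost isometries of $X$. (For almost isometries of universal covers see \cite{KLS}.) We show that this invariant of the cloud governs its topology, much as the mapping class group governs that of the moduli space of Riemann surfaces.

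The group $U(X)$ carries a length function $\ell$, the least Hausdorff distance between the two copies of $X$ in a given class. Our main result (Theorem \ref{main}) says that if $X$ is tame, which is a mild rigidity condition, then its cloud is homotopy equivalent to the quotient by $U(X)$ of an explicit convex set of functions on $U(X)$. When $\ell$ is bounded, the cloud is therefore contractible. When $\ell$ is proper, the cloud is the orbit space $\underline BU(X)$ of the classifying space for proper actions. All countable groups occur in the second case. With a theorem of Leary and Nucinkis \cite{LN}, this shows that \emph{every connected countable CW complex is homotopy equivalent to the cloud of a discrete space of bounded geometry} (Theorem \ref{all}). Before that, we disprove Gromov's assertion directly, by an explicit loop of trees that cannot be contracted (Theorem \ref{comb}). Euclidean spaces are not tame, and by a separate argument we prove that \emph{the cloud of every Banach space is contractible} (Theorem \ref{Banach}).

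Some of the tools are borrowed. Metrics on disjoint unions were treated as morphisms in \cite{M-Morphisms,M}. Deforming sets by growing their neighborhoods is a classical device of hyperspace theory, cf.\ \cite{Kelley}. Spaces of distance-like functions on a group were used as models for proper actions by Lang \cite{Lang}.

\bigskip

All spaces are non-empty. We allow distinct points at distance zero, as this does not affect $\GH$. We write $d_H$ for the Hausdorff distance, and $N_t(A)=\{w:\dist(w,A)\leq t\}$ for neighborhoods of subsets.

\begin{defn}
The {\it cloud} $\Cl(X)$ of a metric space $X$ consists of all metric spaces $Y$ with $\GH(X,Y)<\infty$. It is given the distance $\GH$, and spaces at distance zero are identified.
\end{defn}

A cloud is a proper class. To get an ordinary metric space, one keeps only the spaces with a dense subset of cardinality at most $\kappa$, where $\kappa$ is an infinite cardinal not smaller than the density of $X$. Our results hold for every such $\kappa$, provided in Section \ref{S-type} that $\kappa\geq|U(X)|$. The maps and homotopies are given by formulas that do not involve $\kappa$, so the results hold for the whole class too.

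\section{Invertible metrics}

A {\it gluing} of $Y$ and $Z$ is a pseudometric $\rho$ on $Y\sqcup Z$ that extends $d_Y$ and $d_Z$, and for which the Hausdorff distance $|\rho|$ between $Y$ and $Z$ is finite. We regard it as a function on $Y\times Z$. By definition, $\GH(Y,Z)=\inf_\rho|\rho|$. Following \cite{M}, set
$$
\rho^*(z,y)=\rho(y,z),\qquad \sigma\rho(y,w)=\inf_{z\in Z}[\rho(y,z)+\sigma(z,w)],
$$
where $\sigma$ is a gluing of $Z$ and $W$. Together, $\rho$, $\sigma$ and $\sigma\rho$ form a pseudometric on $Y\sqcup Z\sqcup W$, and $|\sigma\rho|\leq|\sigma|+|\rho|$.

Call two gluings equivalent if their difference is bounded, and let $U(Y,Z)$ be the set of equivalence classes. Since $d_Y\leq\rho^*\rho\leq d_Y+2|\rho|$, these classes form a groupoid, with $[\rho]^{-1}=[\rho^*]$. Write $U(X)=U(X,X)$. For a class $m$, set
$$
\ell(m)=\inf_{\rho\in m}|\rho|.
$$
Then $\ell(1)=0$, $\ell(m^{-1})=\ell(m)$ and $\ell(nm)\leq\ell(n)+\ell(m)$.

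\begin{lem}\label{units}
$U(X)$ is the group of invertible elements of $M(X)$.
\end{lem}
\begin{proof}
Adding a positive constant to a gluing separates the two copies of $X$ and does not change its class. For a metric $d$ on the double we have $d^*d(x,x')=2d(x,X')$, and similarly for $dd^*$. So $[d]$ is invertible in $M(X)$ exactly when $|d|<\infty$.

It remains to see that quasi-isometric gluings $\rho_1,\rho_2$ are equivalent. Given $y$, choose $z_0$ with $\rho_1(y,z_0)\leq|\rho_1|+1$. Then $\rho_2(y,z_0)$ is bounded independently of $y$, and
\begin{equation}\label{compare}
\rho_2(y,z)\leq\rho_2(y,z_0)+\rho_1(y,z_0)+\rho_1(y,z)
\end{equation}
for all $z$. Thus $\rho_2-\rho_1$ is bounded above, and by symmetry it is bounded.
\end{proof}

We use three standard ways of describing gluings, cf.\ \cite[Section 7.3]{BBI}.

A map $\varphi:Y\to Z$ is an {\it $s$-almost isometry} if it changes distances by at most $s$ and each point of $Z$ is within distance $s$ of a point of $\varphi(Y)$. If $|\rho|<r$, any map with $\rho(y,\varphi y)<r$ for all $y$ is a $2r$-almost isometry. We say that it represents $[\rho]$. This identifies $U(Y,Z)$ with the set of almost isometries modulo bounded distance, compatibly with composition.

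A correspondence between $Y$ and $Z$ of distortion at most $s$ gives a gluing in which corresponding points are at distance $s/2$.

Two subsets $A,B$ of one space with $d_H(A,B)<\infty$ are glued by the ambient metric. Denote its class by $[A,B]$. Then $\ell([A,B])\leq d_H(A,B)$ and $[B,C][A,B]=[A,C]$.

\begin{defn}
Let $G=U(X)$. Denote by $\K$ the set of all functions $f:G\to[0,\infty)$ such that
$$
|f(g)-f(h)|\leq\ell(g^{-1}h)\leq f(g)+f(h),\qquad g,h\in G.
$$
\end{defn}

The set $\K$ is convex. The distance $\|f-f'\|=\sup|f-f'|$ is finite on it, because $|f-\ell|\leq f(1)$. The group $G$ acts by affine isometries, $(kf)(g)=f(k^{-1}g)$. Let $\K\dq G$ be the metric space obtained from the pseudometric $\inf_k\|f-kf'\|$.

For $Y\in\Cl(X)$ and $m\in U(X,Y)$, the function
$$
f_{Y,m}(g)=\ell(mg)
$$
lies in $\K$. For $k\in G$ and $n\in U(Y,Y')$ we have
\begin{equation}\label{marking}
f_{Y,mk}=k^{-1}f_{Y,m},\qquad \|f_{Y,m}-f_{Y',nm}\|\leq\ell(n).
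\end{equation}
Hence $Y\mapsto f_{Y,m}$ is a well defined 1-Lipschitz map
$$
\Theta:\Cl(X)\to\K\dq G.
$$

\section{A loop of trees}

\begin{lem}\label{theta}
Let $\chi:U(X)\to\mathbb Z$ be a homomorphism with $|\chi|\leq C(\ell+1)$. Then there is a Lipschitz function $\theta:\K\to\mathbb R$ with $\theta(kf)=\theta(f)+\chi(k)$. Consequently, $Y\mapsto\theta(f_{Y,m})$ defines a continuous map $\Cl(X)\to\mathbb R/\mathbb Z$.
\end{lem}
\begin{proof}
Applying the bound to $g^n$ and letting $n\to\infty$, we get $|\chi|\leq C\ell$. Set $\theta(f)=\sup_g[\chi(g)-Cf(g)]$. This is finite, as $\ell(g)\leq f(g)+f(1)$. It is $C$-Lipschitz and has the required equivariance. The last claim follows from (\ref{marking}).
\end{proof}

Let $p(u)=u$ for $u\geq0$ and $p(u)=2u$ for $u\leq0$. For $t\in[0,1]$, let $T_t$ be the tree obtained from the line $\mathbb R$ by attaching a half-line (a tooth) at each of the points $p(n+t)$, $n\in\mathbb Z$. The trees $T_0$ and $T_1$ coincide. This tree $T$ is a subtree of the trivalent tree.

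\begin{thm}\label{comb}
The trees $T_t$ form a loop in $\Cl(T)$ that has infinite order in the fundamental group. In particular, $\Cl(T)$ is not contractible.
\end{thm}
\begin{proof}
Let $\varphi$ be an $s$-almost isometry of $T$. It induces a homeomorphism of the space of ends, which depends only on the class of $\varphi$. The ends $\pm\infty$ of the line are the only non-isolated ends. So they are preserved as a pair, and the ends of the teeth are permuted by a bijection $\sigma$ of $\mathbb Z$.

The point $p(n)$ is the center of the tripod spanned by $\pm\infty$ and the end of the $n$-th tooth. Since $\varphi$ changes Gromov products by at most $3s/2$, it maps $p(n)$ to within $O(s+1)$ of $p(\sigma n)$. Here and below the implied constants are absolute. Thus $p(n)\mapsto p(\sigma n)$ preserves distances up to $O(s+1)$, and there are a sign and a number $\tau$ such that
$$
p(\sigma n)=\pm p(n)+\tau+O(s+1),\qquad n\in\mathbb Z.
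$$
The minus sign is impossible for a bijection $\sigma$, since the teeth are twice as dense on the right as on the left. Hence
$$
\sigma n-n=\begin{cases}\tau+O(s+1),& n\gg0,\\ \tau/2+O(s+1),& n\ll0.\end{cases}
$$
In particular, $\sigma$ has bounded displacement, so its flux
$$
\chi(\sigma)=\#\{n<N:\sigma n\geq N\}-\#\{n\geq N:\sigma n<N\}
$$
is finite, independent of $N$, and additive under composition. Taking $N\gg0$ and then $N\ll0$, we find that $\chi(\sigma)$ equals both $\tau+O(s+1)$ and $\tau/2+O(s+1)$. Therefore $\chi(\sigma)=O(s+1)$. We have obtained a homomorphism $\chi:U(T)\to\mathbb Z$ to which Lemma \ref{theta} applies.

Consider the bijection $T_t\to T_{t'}$ that is the identity on the line and maps the $n$-th open tooth isometrically onto the $n$-th open tooth. Its distortion is at most $4|t-t'|$. Let $m_t\in U(T,T_t)$ be the class of this bijection from $T_0$ to $T_t$. Then $\ell(m_{t'}m_t^{-1})\leq2|t-t'|$. So $t\mapsto T_t$ is a loop, and $f_t=f_{T_t,m_t}$ is a continuous path in $\K$. The element $m_1\in U(T)$ shifts the teeth by one, so $\chi(m_1)=1$. As $f_1=m_1^{-1}f_0$, we get $\theta(f_1)=\theta(f_0)-1$. Thus the image of our loop in $\mathbb R/\mathbb Z$ has degree $-1$.
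\end{proof}

The loop consists of proper geodesic spaces. So Gromov's assertion remains false if one admits only proper spaces, only geodesic spaces, or only trees.

\section{Homotopies from metrics}

To construct homotopies we need geodesic ambient spaces. For a space $W$, let $P(W)$ be the set of finitely supported probability measures on $W$ with the Kantorovich distance, i.e., the least cost of a transport plan. It is a convex subset of a seminormed space, hence geodesic. It contains $W$ isometrically, and $P(W_0)\subset P(W)$ isometrically whenever $W_0\subset W$. A gluing $\rho$ of $W$ and $W'$ extends, inside $P(W\sqcup W')$, to a gluing of $P(W)$ and $P(W')$ with Hausdorff distance at most $|\rho|$. The construction $P$ does not increase infinite densities.

By a {\it triple} $(W,A,B)$ we mean a geodesic space $W$ with two subsets at finite Hausdorff distance. Two triples are $\varepsilon$-close if there is a gluing of $W$ and $W'$ in which $d_H(W,W')$, $d_H(A,A')$ and $d_H(B,B')$ are less than $\varepsilon$. This gives a meaning to continuous families of triples.

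\begin{lem}\label{triples}
Let $(W_y,A_y,B_y)$ be a continuous family of triples with $A_y\in\Cl(X)$. Then $y\mapsto A_y$ and $y\mapsto B_y$ are homotopic as maps to $\Cl(X)$.
\end{lem}
\begin{proof}
In a geodesic space, $d_H(N_t(A),N_{t'}(A))\leq|t-t'|$. Hence, for $\varepsilon$-close triples,
$$
d_H(N_t(A),N_{t'}(A'))\leq3\varepsilon+|t-t'|,
$$
and the same holds for $B$. Also, $h=d_H(A,B)$ changes by at most $2\varepsilon$. Consider first $N_{th}(A)$, and then $N_h(A)\cup N_{th}(B)$, with $t\in[0,1]$ in both cases. As $B\subset N_h(A)$, these two homotopies fit together. They join $y\mapsto A_y$ to $y\mapsto N_h(A_y)\cup N_h(B_y)$, and the latter map is symmetric in $A$ and $B$.
\end{proof}

\section{Tame spaces}

\begin{defn}
A space $X$ is {\it tame} if there is $a\geq1$ such that
$$
\sigma(x,x')\leq a(|\sigma|+1)
$$
for every gluing $\sigma$ in the unit class of $U(X)$ and every $x\in X$. Here $x'$ is the point $x$ in the second copy of $X$.
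\end{defn}

In terms of maps, it suffices to check the following. If an $s$-almost isometry $\varphi$ of $X$ is at bounded distance from the identity, then $d(x,\varphi x)=O(s+1)$, with a constant depending only on $X$.

\begin{prop}\label{tame-ex}
The following spaces are tame:
\begin{enumerate}
\item
proper geodesic hyperbolic spaces with at least three boundary points, in which the geodesic rays from a base point form a coarsely dense set (e.g.\ Cayley graphs of non-elementary hyperbolic groups);
\item
symmetric spaces of non-compact type.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\varphi$ be an $s$-almost isometry at bounded distance from the identity.

(1) The map $\varphi$ fixes the boundary and changes Gromov products by at most $3s/2+O(1)$. Fix the base point $o$ and three boundary points $\xi_1,\xi_2,\xi_3$. For any $q\in X$, hyperbolicity shows that at least two of the products $(\xi_i|q)_o$ are $O(1)$. For these two indices, $(\xi_i|\xi_j)_q\geq d(o,q)-O(1)$. Taking $q=\varphi o$ gives $d(o,\varphi o)=O(s+1)$.

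Given $x$, choose a boundary point $\xi$ with $(o|\xi)_x=O(1)$. Then $(o|\xi)_{\varphi x}=O(s+1)$, so $x$ and $\varphi x$ both lie within $O(s+1)$ of a ray from $o$ to $\xi$. Their distances from $o$ differ by $O(s+1)$, hence $d(x,\varphi x)=O(s+1)$.

(2) Let $b_\xi$ be a Busemann function of a boundary point $\xi$. If $z\to\xi$ along a ray, then $\varphi z\to\xi$ as well. Comparing $d(x,z)$ with $d(\varphi x,\varphi z)$ along a subsequence, we find a number $c(\xi)$ such that
$$
|b_\xi(\varphi x)-b_\xi(x)-c(\xi)|\leq s,\qquad x\in X.
$$
If $\xi,\eta$ are the ends of a geodesic line, then $b_\xi+b_\eta$ attains its minimum on this line. Take first $x$ on the line, and then $x$ with $\varphi x$ within distance $s$ of it. This gives $-2s\leq c(\xi)+c(\eta)\leq4s$.

Fix $x$, and let $K$ be its stabilizer in the identity component of the isometry group. For $k\in K$, the points $\xi$ and $k\xi$ have a common opposite point, because the points opposite to a given one form an open dense subset of the orbit of opposite type. Hence $|c(k\xi)-c(\xi)|\leq6s$. Let $\xi$ be the end of a ray from $x$ through $\varphi x$. Then $b_\xi(\varphi x)-b_\xi(x)=-d(x,\varphi x)$, so
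$$
b_{k\xi}(\varphi x)-b_{k\xi}(x)\leq8s-d(x,\varphi x),\qquad k\in K.
$$
The function $y\mapsto\int_K(b_{k\xi}(y)-b_{k\xi}(x))\,dk$ is convex and vanishes at $x$. Its gradient at $x$ is $K$-invariant, hence zero. So this function is non-negative, and $d(x,\varphi x)\leq8s$.
\end{proof}

The point of tameness is that each class contains a canonical gluing. For any class $m$, set
$$
\delta_m(y,z)=a+\inf_{\rho\in m}\bigl[\rho(y,z)+a|\rho|\bigr].
$$
Clearly $\delta_{m^{-1}}=\delta_m^*$. Composing gluings, we get
\begin{equation}\label{delta1}
\delta_{[\sigma]m}(y,w)\leq\delta_m(y,z)+\sigma(z,w)+a|\sigma|
\end{equation}
for every gluing $\sigma$, and therefore
\begin{equation}\label{delta2}
\delta_{nm}(y,w)\leq\delta_m(y,z)+\delta_n(z,w).
\end{equation}

\begin{lem}\label{canonical}
If $X$ is tame and $m\in U(X,Y)$, then $\delta_m$ is a gluing in the class $m$, and $|\delta_m|\leq(a+1)\ell(m)+a$.
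\end{lem}
\begin{proof}
Let $\rho_1,\rho_2\in m$. The gluing $\rho_2^*\rho_1$ lies in the unit class of $U(X)$, so
$$
\inf_{y\in Y}[\rho_1(x,y)+\rho_2(x,y)]\leq a(|\rho_1|+|\rho_2|+1)
$$
for every $x$. By (\ref{compare}), it follows that
\begin{equation}\label{close}
\rho_2\leq\rho_1+a(|\rho_1|+|\rho_2|+1).
\end{equation}
The function $\delta_m$ is 1-Lipschitz in each variable. By (\ref{close}),
$$
\rho_1(x,y)+\rho_2(x,z)+a(|\rho_1|+|\rho_2|+2)\geq\rho_2(x,y)+\rho_2(x,z)\geq d_Y(y,z),
$$
so $\delta_m(x,y)+\delta_m(x,z)\geq d_Y(y,z)$. The triangle inequality for two points of $X$ and one point of $Y$ is checked in the same way. Finally, (\ref{close}) and the definition of $\delta_m$ give
$$
\rho-a|\rho|\leq\delta_m\leq\rho+a|\rho|+a
$$
for every $\rho\in m$. This proves the remaining claims.
\end{proof}

\section{Homotopy type of a cloud}\label{S-type}

In this section $X$ is tame and $G=U(X)$. We first make $G$ act by genuine isometries on a larger space. Let $\Omega=G\times X$ and $X_g=\{g\}\times X$. Give each $X_g$ the metric $d_X$, and set
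$$
d((g,x),(h,y))=\delta_{h^{-1}g}(x,y)\quad\mbox{for }g\neq h.
$$
For $m\in U(X,Y)$, let $W(Y,m)=\Omega\sqcup Y$, with
$$
d((g,x),y)=\delta_{mg}(x,y).
$$
The triangle inequality follows from Lemma \ref{canonical} for triangles that meet at most two of the pieces $X_g$, $Y$, and from (\ref{delta2}) for the others. The group $G$ acts on $\Omega$ and on $P(\Omega)$ by isometries, $k(g,x)=(kg,x)$. By Lemma \ref{canonical},
\begin{equation}\label{fibres}
[X_g,X_h]=h^{-1}g,\qquad d_H(X_g,X_h)\leq(a+1)\ell(h^{-1}g)+a.
\end{equation}

For $f\in\K$, set
$$
\mu(f)=1+\inf f,\qquad \lambda=4(a+1),\qquad r_f(g)=\lambda(2\mu(f)-f(g)),
$$
and define a subset of $P(\Omega)$ by
$$
\Psi(f)=\bigcup_{g:\ r_f(g)\geq0}N_{r_f(g)}(X_g).
$$

\begin{lem}\label{Psi}
For $f,f'\in\K$ and $k\in G$ we have
$$
\Psi(kf)=k\Psi(f),\quad d_H(\Psi(f),X_1)<\infty,\quad d_H(\Psi(f),\Psi(f'))\leq6\lambda\|f-f'\|.
$$
\end{lem}
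\begin{proof}
The first claim is clear. Write $\mu=\mu(f)$, and choose $g_0$ with $f(g_0)\leq\mu$. If $r_f(g)\geq0$, then $\ell(g_0^{-1}g)\leq f(g_0)+f(g)\leq3\mu$. So (\ref{fibres}) gives
\begin{equation}\label{inside}
d_H(X_g,X_{g_0})\leq\lambda\mu\leq r_f(g_0).
\end{equation}
Since $r_f\leq2\lambda\mu$, the second claim follows.

As $\K$ is convex, it suffices to prove the third claim when $\varepsilon=\|f-f'\|\leq1/3$. We have $|r_f-r_{f'}|\leq3\lambda\varepsilon$. Let $r_f(g)\geq0$. If $r_{f'}(g)\geq0$, then $N_{r_f(g)}(X_g)$ lies within $3\lambda\varepsilon$ of $\Psi(f')$. This applies to $g_0$, because $r_f(g_0)\geq\lambda\geq3\lambda\varepsilon$. If $r_{f'}(g)<0$, then $r_f(g)\leq3\lambda\varepsilon$. In this case, by (\ref{inside}), $N_{r_f(g)}(X_g)$ lies within $3\lambda\varepsilon$ of $N_{r_f(g_0)}(X_{g_0})$, hence within $6\lambda\varepsilon$ of $\Psi(f')$. Now exchange $f$ and $f'$.
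\end{proof}

Thus $\Psi$ induces a Lipschitz map $\K\dq G\to\Cl(X)$, which we denote by the same letter.

\begin{thm}\label{main}
If $X$ is tame, then $\Theta:\Cl(X)\to\K\dq U(X)$ is a homotopy equivalence. In particular, the homotopy type of the cloud is determined by the group $U(X)$ and the function $\ell$.
\end{thm}
\begin{proof}
We show that $\Psi$ is a homotopy inverse of $\Theta$. For $f\in\K$, set
$$
F(f)(g)=\ell([X_g,\Psi(f)]).
$$
By (\ref{fibres}), $F(f)=f_{\Psi(f),m}$ with $m=[X_1,\Psi(f)]$. So $F$ maps $\K$ to $\K$ and induces $\Theta\circ\Psi$. By Lemma \ref{Psi}, $F$ is equivariant and $6\lambda$-Lipschitz. Hence the maps $f\mapsto(1-t)f+tF(f)$ are equivariant, uniformly Lipschitz, and continuous in $t$. They induce a homotopy from the identity of $\K\dq G$ to $\Theta\circ\Psi$.

For the other composition, assign to $Y\in\Cl(X)$ the triple
$$
\bigl(P(W(Y,m)),\ Y,\ \Psi(f_{Y,m})\bigr),
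$$
where $m\in U(X,Y)$ and $\Psi(f_{Y,m})\subset P(\Omega)\subset P(W(Y,m))$. Both subsets are at finite Hausdorff distance from $X_1$. Up to isometry, the triple does not depend on $m$. Indeed, the map equal to $k^{-1}$ on $\Omega$ and to the identity on $Y$ is an isometry $W(Y,m)\to W(Y,mk)$, and it carries $\Psi(f_{Y,m})$ to $\Psi(f_{Y,mk})$ by (\ref{marking}).

Let us check that the triple depends continuously on $Y$. Let $\sigma$ be a gluing of $Y$ and $Y'$ with $|\sigma|<\varepsilon$, and let $m'=[\sigma]m$. The identity of $\Omega$ and the pairs $(y,y')$ with $\sigma(y,y')<\varepsilon$ form a correspondence between $W(Y,m)$ and $W(Y',m')$. By (\ref{delta1}), applied to $\sigma$ and to $\sigma^*$, its distortion is at most $\eta=(a+1)\varepsilon$. In the resulting gluing of $P(W(Y,m))$ and $P(W(Y',m'))$, the Hausdorff distance between these spaces is at most $\eta/2$, and so is that between $Y$ and $Y'$. Moreover, each point of $P(\Omega)$ is within $\eta/2$ of its copy. By (\ref{marking}) and Lemma \ref{Psi}, the sets $\Psi(f_{Y,m})$ and $\Psi(f_{Y',m'})$ are then at Hausdorff distance at most $\eta/2+6\lambda\varepsilon$.

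By Lemma \ref{triples}, the identity of $\Cl(X)$ is homotopic to $\Psi\circ\Theta$.
\end{proof}

\begin{cor}\label{bounded}
If $X$ is tame and $\ell$ is bounded on $U(X)$, then $\Cl(X)$ is contractible.
\end{cor}
\begin{proof}
The constant function $\sup\ell$ is a $G$-fixed point of $\K$. Contract $\K$ linearly to it.
\end{proof}

\begin{example}
Let $X$ be an irreducible symmetric space of non-compact type that is not a real or complex hyperbolic space. By the theorems of Pansu \cite{Pansu} and of Kleiner and Leeb \cite{KL}, every quasi-isometry of $X$ is at bounded distance from an isometry. So $\ell=0$ on $U(X)$, and $\Cl(X)$ is contractible by Proposition \ref{tame-ex} and Corollary \ref{bounded}.
\end{example}

For a group $G$, let $\Delta(G)$ be the simplicial complex whose simplices are all finite subsets of $G$, with the CW topology. After barycentric subdivision, it is a $G$-CW complex with finite stabilizers, in which finite subgroups have contractible fixed sets. So it is a classifying space for proper actions. We write $\underline BG=\Delta(G)/G$. If $G$ is torsion free, this is a $K(G,1)$.

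\begin{cor}\label{proper}
Let $X$ be tame, and let $\ell$ be proper, i.e., let $\{g\in U(X):\ell(g)\leq r\}$ be finite for every $r$. Then $\Cl(X)$ is homotopy equivalent to $\underline BU(X)$.
\end{cor}
\begin{proof}
Each $f\in\K$ has finite sublevel sets, since $\ell\leq f+f(1)$. As $\|f-kf\|\geq f(k^{-1})-f(1)$, the orbits of $G$ in $\K$ are closed. So $\K\dq G$ is the orbit space with the quotient topology.

Define $\alpha:\K\to\Delta(G)$ by normalizing the finitely supported function $\max(\mu(f)-f,0)$ to total mass one. Locally, $\alpha$ takes values in one simplex, and it is continuous. Define $\beta:\Delta(G)\to\K$ as the affine extension of $g\mapsto\ell(g^{-1}\,\cdot\,)$. Both maps are equivariant. The linear homotopies from $\beta\alpha$ and $\alpha\beta$ to the identity maps are equivariant and continuous. For $\alpha\beta$, continuity holds because the image of each simplex is contained in a simplex. Now pass to the orbit spaces and apply Theorem \ref{main}.
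\end{proof}

\section{Clouds with a prescribed homotopy type}

Let $G$ be an infinite countable group. Choose a proper, symmetric, subadditive function $L:G\to\{0,1,2,\ldots\}$ and an injection $c:G\to(1,2)$. On $I=G\times\{0,1\}$ define a metric $\alpha$ by
$$
\alpha((g,0),(h,1))=c(g^{-1}h),
$$
and, for $g\neq h$, by $\alpha((g,0),(h,0))=1$ and $\alpha((g,1),(h,1))=2$. Any distance preserving map $I\to I$ preserves both copies of $G$. As $c$ is injective, it is the left translation by an element of $G$.

On the cone $C=I\times\{0,1,2,\ldots\}$ consider the standard pseudometric
$$
d((i,t),(j,u))=|t-u|+\alpha(i,j)\min(t,u).
$$
We call $t$ the height of $(i,t)$, and $\{i\}\times\{0,1,2,\ldots\}$ a ray. The distance between two points on different rays is at least the larger of their heights. The functions
$$
b_i(j,u)=\lim_{t\to\infty}[d((j,u),(i,t))-t]=(\alpha(i,j)-1)u
$$
determine the distance:
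\begin{equation}\label{Busemann}
d(p,q)=\sup_{i\in I}|b_i(p)-b_i(q)|.
\end{equation}
Indeed, they are 1-Lipschitz, and equality is attained when $i$ is the ray of the higher of the two points.

Set $L(g,0)=L(g,1)=L(g)+1$, and let
$$
X_G=\{(i,t)\in C:t\geq L(i)\}.
$$
This is a uniformly discrete space. It has only finitely many points of bounded height, and a ball of radius $R$ around a point of height greater than $R$ lies in one ray. So it has bounded geometry.

The group $G$ acts on $C$ by isometries, and $d_H(X_G,kX_G)\leq L(k)$. Hence the gluings $(x,y)\mapsto d(kx,y)$ define a homomorphism $G\to U(X_G)$. It is injective, because $k\neq1$ moves each point by at least its height.

\begin{lem}\label{rigid}
For every $s$-almost isometry $\varphi$ of $X_G$ there is $k\in G$ such that $d(\varphi x,kx)\leq3s$ for all $x\in X_G$.
\end{lem}
\begin{proof}
Fix $i\in I$. The heights of the points $\varphi(i,t)$ tend to infinity, and consecutive points are at distance at most $s+1$. So these points eventually lie on one ray. Thus $\varphi(i,t)=(\sigma i,t+\tau_i(t))$ for large $t$, where $\tau_i(t)$ is bounded in $t$. Dividing $d(\varphi(i,t),\varphi(j,t))$ by $t$, we see that $\sigma$ preserves $\alpha$. So it is the translation by some $k\in G$.

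Set $\psi=k^{-1}\varphi:X_G\to C$, and let $\tau_i$ be a limit point of $\tau_i(t)$. Comparing $d(x,(i,t))$ with $d(\psi x,\psi(i,t))$, we get
\begin{equation}\label{shift}
|b_i(\psi x)-b_i(x)+\tau_i|\leq s,\qquad x\in X_G,\ i\in I.
\end{equation}
Taking $x=(j,t)$ and letting $t\to\infty$ along a suitable sequence gives
$$
|(\alpha(i,j)-1)\tau_j+\tau_i|\leq s.
$$
For distinct $i,j\in G\times\{0\}$, this says that $|\tau_i|\leq s$. Then, for $i\in G\times\{1\}$ and $j\in G\times\{0\}$, it gives $|\tau_i|\leq2s$. Now (\ref{shift}) and (\ref{Busemann}) yield $d(\psi x,x)\leq3s$.
\end{proof}

\begin{prop}\label{realize}
The space $X_G$ is tame, $U(X_G)\cong G$, and $\ell$ is proper. Hence $\Cl(X_G)$ is homotopy equivalent to $\underline BG$.
\end{prop}
\begin{proof}
The first two claims follow from Lemma \ref{rigid}. If $\ell(k)<r$, then $k$ is represented by a $2r$-almost isometry, so each point of $kX_G$ is within $6r$ of a point of $X_G$. Fix $i$ with $L(i)>6r$, independently of $k$. A point within $6r$ of $(ki,L(i))$ lies on the same ray, so $L(ki)\leq L(i)+6r$. Only finitely many $k$ satisfy this inequality. Now apply Corollary \ref{proper}.
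\end{proof}

\begin{thm}\label{all}
Every connected countable CW complex is homotopy equivalent to the cloud of a uniformly discrete metric space of bounded geometry.
\end{thm}
\begin{proof}
By the theorem of Leary and Nucinkis \cite{LN}, any connected CW complex $K$ is homotopy equivalent to $\underline B\Gamma$ for some group $\Gamma$. If $K$ is countable, we may replace $\Gamma$ by a countable subgroup, as follows.

For a subgroup $H\subset\Gamma$, the space $\underline BH$ is a subcomplex of $\underline B\Gamma$. Every compact set lies in such a subcomplex with $H$ finitely generated. Countable CW complexes have countable homotopy groups. So we can choose countable subgroups $H_1\subset H_2\subset\cdots$ such that the maps $\pi_*(\underline BH_n)\to\pi_*(\underline B\Gamma)$ are onto, and their kernels map to zero in $\pi_*(\underline BH_{n+1})$. For $G=\bigcup_nH_n$, the inclusion $\underline BG\subset\underline B\Gamma$ is a homotopy equivalence by the Whitehead theorem.

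If $G$ is infinite, take the space $X_G$. If $G$ is finite, then $K$ is contractible, and we take the one-point space.
\end{proof}

In particular, every countable group is the fundamental group of a cloud, and every sphere of positive dimension is homotopy equivalent to a cloud.

\section{Banach spaces}

A non-zero real Banach space $V$ is not tame, because all translations lie in the unit class. We shall deform each $Y\in\Cl(V)$ to a space $\hat Y$ on which the translations act. For such spaces, rescaling turns out to be continuous.

We use the Hyers--Ulam stability theorem in the following form \cite{Dilworth,SV}: {\it there is an absolute constant $c$ such that every $s$-almost isometry of $V$ is within distance $cs$ of a surjective affine isometry.} It shows that each class in $U(V)$ is represented by a linear isometry. So $\ell=0$ on $U(V)$, and every $m\in U(V,Y)$ has the same length $r=\GH(V,Y)$.

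Embed $V$ in the space $E$ of bounded functions on the unit ball of $V^*$. The surjective linear isometries of $V$ extend to $E$. By the McShane formula, applied to each coordinate, 1-Lipschitz maps to $E$ extend from any subspace to 1-Lipschitz maps.

Fix $Y\in\Cl(V)$ and $m\in U(V,Y)$. For $s\geq r+1$, let $\Phi_s$ be the set of maps $\varphi:Y\to E$ with the following property: for some gluing $\rho\in m$ with $|\rho|\leq s$, the map $\varphi$ and the inclusion $V\subset E$ together form a 1-Lipschitz map on $(V\sqcup Y,\rho)$. The sets $\Phi_s$ are non-empty and increase with $s$. For $\varphi\in\Phi_s$ we have
\begin{equation}\label{near}
d_H(\varphi(Y),V)\leq s,\qquad d_Y(y,z)-4s\leq\|\varphi y-\varphi z\|\leq d_Y(y,z).
\end{equation}

\begin{lem}\label{differences}
There is an absolute constant $C$ such that
$$
\|(\varphi y-\varphi z)-(\psi y-\psi z)\|\leq Cs
$$
for all $\varphi,\psi\in\Phi_s$ and $y,z\in Y$.
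\end{lem}
\begin{proof}
Let $\rho$ and $\sigma$ be the gluings for $\varphi$ and $\psi$. Then $\sigma^*\rho$ lies in the unit class of $U(V)$, and $|\sigma^*\rho|<3s$. Represent it by a $6s$-almost isometry and apply the stability theorem. An affine isometry at bounded distance from the identity is a translation. So there is $v_0\in V$ with $\sigma^*\rho(p,p+v_0)\leq(3+6c)s$ for all $p\in V$.

Given $y$, choose $p,q\in V$ with $\rho(p,y)<2s$ and $\sigma(q,y)<2s$. Then $\sigma^*\rho(p,q)<4s$, so $\|q-p-v_0\|\leq(7+6c)s$. Hence $\|\psi y-\varphi y-v_0\|\leq(11+6c)s$ for every $y$, and the claim follows.
\end{proof}

Define pseudometrics on $Y\times V$ by
$$
D_s((y,v),(z,w))=\sup_{\varphi\in\Phi_s}\|\varphi y-\varphi z+v-w\|,\qquad D=\int_{r+1}^{r+2}D_s\,ds,
$$
and set $\hat Y=(Y\times V,D)$. The function $s\mapsto D_s$ is increasing. By Lemma \ref{differences}, for any fixed $\varphi\in\Phi_{r+1}$,
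\begin{equation}\label{Ds}
0\leq D_s((y,v),(z,w))-\|\varphi y-\varphi z+v-w\|\leq Cs.
\end{equation}
Identify $Y$ with $Y\times\{0\}$. By (\ref{near}) and (\ref{Ds}), the restriction $D|_Y$ differs from $d_Y$ by a bounded function, and $Y$ is at finite Hausdorff distance from $\hat Y$. Also $D\leq d_Y+d_V$, so the density of $\hat Y$ is at most $\kappa$ if those of $Y$ and $V$ are.

Any other class in $U(V,Y)$ has the form $mT$ for a linear isometry $T$, and the corresponding sets of maps are $T^{-1}\Phi_s$. So another choice of $m$ changes $\hat Y$ only by the isometry $(y,v)\mapsto(y,T^{-1}v)$, which fixes $Y$.

\begin{lem}\label{hat}
Let $\sigma$ be a gluing of $Y$ and $Y'$ with $|\sigma|<\varepsilon\leq1/2$, and let $D'$ be constructed from $Y'$ and $[\sigma]m$. If $\sigma(y,y')<\varepsilon$ and $\sigma(z,z')<\varepsilon$, then
$$
|D((y,v),(z,w))-D'((y',v),(z',w))|\leq2\varepsilon(1+C(r+4))
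$$
for all $v,w\in V$.
\end{lem}
\begin{proof}
Let $\varphi\in\Phi_s$, with the gluing $\rho$. The gluings $\rho$, $\sigma$ and $\sigma\rho$ give a pseudometric on $V\sqcup Y\sqcup Y'$. Extend the 1-Lipschitz map $V\sqcup Y\to E$ to this space. Its restriction $\varphi'$ to $Y'$ lies in $\Phi'_{s+\varepsilon}$, and $\|\varphi y-\varphi'y'\|\leq\sigma(y,y')$. Omitting the arguments, we get $D_s\leq D'_{s+\varepsilon}+2\varepsilon$. Hence
$$
D\leq2\varepsilon+\int_{r+1+\varepsilon}^{r+2+\varepsilon}D'_s\,ds.
$$
Let $r'=\GH(V,Y')$, so that $|r-r'|<\varepsilon$. The interval of integration is $[r'+1,r'+2]$ shifted to the right by at most $2\varepsilon$. By (\ref{Ds}), $D'_s$ varies by at most $C(r'+3)$ for $s\in[r'+1,r'+3]$. Thus $D\leq D'+2\varepsilon+2\varepsilon C(r'+3)$. The opposite estimate is symmetric.
\end{proof}

\begin{thm}\label{Banach}
The cloud of any Banach space is contractible. In particular, the cloud of $\mathbb R^n$ is contractible.
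\end{thm}
\begin{proof}
We join the identity of $\Cl(V)$ to a constant map in three steps.

First, consider the spaces $(Y,(1-t)d_Y+tD|_Y)$, $t\in[0,1]$. They depend continuously on $t$, since $d_Y-D|_Y$ is bounded. They depend continuously on $Y$, uniformly in $t$, by Lemma \ref{hat}. So the identity is homotopic to the map $Y\mapsto(Y,D|_Y)$.

Second, the pairs $((y,v),(y',v))$ with $\sigma(y,y')<\varepsilon$ form a correspondence between $\hat Y$ and $\hat Y'$, which restricts to a correspondence between $Y$ and $Y'$. Lemma \ref{hat} bounds its distortion. So the triples $(P(\hat Y),Y,\hat Y)$ form a continuous family. By Lemma \ref{triples}, the map $Y\mapsto(Y,D|_Y)$ is homotopic to $Y\mapsto\hat Y$.

Third, let $H(Y,t)$ be the space $\hat Y$ with all distances multiplied by $t$, for $t\in(0,1]$, and let $H(Y,0)=V$. Then
$$
\GH(H(Y,t),H(Y',t))\leq\GH(\hat Y,\hat Y'),
$$
so it remains to prove continuity in $t$ for a fixed $Y$. By (\ref{near}) and Lemma \ref{differences}, we can choose points $p_y\in V$ such that the vectors
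$$
e_\varphi(y,z)=\varphi y-\varphi z-p_y+p_z,\qquad \varphi\in\Phi_{r+2},\quad y,z\in Y,
$$
are uniformly bounded. For $t>0$, pull back the pseudometric $tD$ by the bijection $(y,v)\mapsto(y,v/t-p_y)$ of $Y\times V$. This shows that $H(Y,t)$ is isometric to $Y\times V$ with the pseudometric
$$
\int_{r+1}^{r+2}\sup_{\varphi\in\Phi_s}\|t\,e_\varphi(y,z)+v-w\|\,ds.
$$
This expression is Lipschitz in $t\in[0,1]$, uniformly in $(y,v)$ and $(z,w)$. At $t=0$ it equals $\|v-w\|$, which defines a space at distance zero from $V$. So $H$ is continuous, and it joins $Y\mapsto\hat Y$ to the constant map.
\end{proof}

\section{Other versions}

The proof of Lemma \ref{units} works equally well for coarse equivalence of metrics. So the coarse version $M_c(X)$ of the semigroup has the same group of invertible elements, and it may replace $M(X)$ throughout.

Theorems \ref{all} and \ref{Banach} (the latter for separable $V$) hold if only separable spaces are admitted to the cloud. Our homotopies, however, pass through spaces that are not proper. We do not know whether the proper spaces in the cloud of $\mathbb R^n$ form a contractible subspace. We also do not know whether the cloud of a finitely generated group can fail to be contractible. For non-elementary hyperbolic groups, Theorem \ref{main} reduces this to a question about the pair $(U(X),\ell)$.

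\begin{thebibliography}{99}

\bibitem{BBRT}
S. I. Bogataya, S. A. Bogatyy, V. V. Redkozubov, A. A. Tuzhilin. {\it Clouds in Gromov--Hausdorff class: their completeness and centers.} Topology Appl. {\bf 329} (2023).

\bibitem{BT}
S. A. Bogatyy, A. A. Tuzhilin. {\it Gromov--Hausdorff class: its completeness and cloud geometry.} arXiv:2110.06101.

\bibitem{BBI}
D. Burago, Yu. Burago, S. Ivanov. {\it A Course in Metric Geometry.} Amer. Math. Soc., 2001.

\bibitem{Dilworth}
S. J. Dilworth. {\it Approximate isometries on finite-dimensional normed spaces.} Bull. London Math. Soc. {\bf 31} (1999), 471--476.

\bibitem{Gromov}
M. Gromov. {\it Metric Structures for Riemannian and Non-Riemannian Spaces.} Birkh\"auser, 1999.

\bibitem{KLS}
A. Kar, J.-F. Lafont, B. Schmidt. {\it Rigidity of almost-isometric universal covers.} Indiana Univ. Math. J. {\bf 65} (2016), 585--613.

\bibitem{Kelley}
J. L. Kelley. {\it Hyperspaces of a continuum.} Trans. Amer. Math. Soc. {\bf 52} (1942), 22--36.

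\bibitem{KL}
B. Kleiner, B. Leeb. {\it Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings.} Publ. Math. IH\'ES {\bf 86} (1997), 115--197.

\bibitem{Lang}
U. Lang. {\it Injective hulls of certain discrete metric spaces and groups.} J. Topol. Anal. {\bf 5} (2013), 297--331.

\bibitem{LN}
I. J. Leary, B. E. A. Nucinkis. {\it Every CW-complex is a classifying space for proper bundles.} Topology {\bf 40} (2001), 539--550.

\bibitem{M-Morphisms}
V. Manuilov. {\it Roe bimodules as morphisms of discrete metric spaces.} Russian J. Math. Phys. {\bf 26} (2019), 470--478.

\bibitem{M}
V. Manuilov. {\it Metrics on doubles as an inverse semigroup.} J. Geom. Anal. {\bf 31} (2021); arXiv:1909.08309.

\bibitem{Mikhailov}
I. N. Mikhailov. {\it New geodesic lines in the Gromov--Hausdorff class lying in the cloud of the real line.} Preprint, 2025.

\bibitem{Pansu}
P. Pansu. {\it M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un.} Ann. of Math. {\bf 129} (1989), 1--60.

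\bibitem{SV}
P. \v Semrl, J. V\"ais\"al\"a. {\it Nonsurjective nearisometries of Banach spaces.} J. Funct. Anal. {\bf 198} (2003), 268--278.

\end{thebibliography}

\end{document}
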